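# Asplund representable groups with no reflexive representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a monothetic Polish group which is a closed group of isometries of a Banach space with separable dual, but which has no nontrivial representation on a reflexive space. This answers a question of Glasner and Megrelishvili. The obstruction is the oscillation index of elements of the second dual, and it operates at every countable level.

## 0. Introduction.

Let $G$ be a topological group and let $V$ be a real Banach space. A *representation* of $G$ on $V$ is a continuous homomorphism of $G$ into $\mathrm{Iso}(V)$, the group of surjective linear isometries with the strong operator topology. $G$ is *reflexively representable* if some representation on a reflexive space is a topological embedding. *Asplund representable* groups are defined likewise. (A space is Asplund if each of its separable subspaces has separable dual.) In several basic cases Asplund spaces offer nothing more than reflexive ones.

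**Theorem A.**

a) [17, 6] *The group of increasing homeomorphisms of $[0,1]$ has no nontrivial representation on a reflexive space, and none on an Asplund space.*

b) [13] *For a Roelcke precompact Polish group, each matrix coefficient of a representation on an Asplund space is also a matrix coefficient of a representation on a reflexive space.*

Is every Asplund representable group reflexively representable? This problem comes from the work of Glasner and Megrelishvili; see the surveys [7, 19]. We show that the answer is no. An Asplund representable group may have no nontrivial reflexive representation at all, even when it is monothetic, that is, has a dense cyclic subgroup.

Our method comes from Haydon, Odell and Rosenthal [12]. They regard $F\in V^{**}$ as a function on the weak\* compact ball of $V^*$ and study $V$ through the ordinal oscillation index of $F$ (see also [3, 15]). We write $\beta(V)\le\alpha$ if all these indices are at most $\alpha$. Reflexive spaces satisfy $\beta(V)\le1$.

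**Theorem B.** *For each countable ordinal $\xi$ there is an infinite monothetic Polish group $G$ with the following properties.*

a) *$G$ is isomorphic to a closed subgroup of $\mathrm{Iso}(X)$ for some Banach space $X$ with $X^*$ separable.*

b) *Every representation of $G$ on a space $V$ with $\beta(V)\le\omega^\xi$ is trivial. In particular every representation of $G$ on a reflexive space is trivial.*

There is a companion result for the Szlenk index.

**Theorem C.** *For each countable ordinal $\xi$ there is an infinite, reflexively representable, monothetic Polish group all of whose representations on spaces of Szlenk index at most $\omega^\xi$ are trivial.*

Consequently neither the reflexively representable nor the Asplund representable Polish groups have a universal member (Corollary 5.2).

It is shown in [12, Proposition 2.8 and §5] that a very small second dual can contain a function of arbitrarily large index. One starts from a parity function on a countable compact space and interpolates. In §2 we use a parity function to define a graph whose neighborhoods have only countably many limits. We prove that operators on a space of small index cannot distinguish its cliques from its independent sets. In §3 we build a metric on $\mathbb Z$ from a sequence of graphs, so that any nontrivial representation must make this distinction. Theorems B and C are proved in §4 and §5, and §6 lists some problems.

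Among earlier abelian examples, the additive groups of $c_0$ [5] and of Tsirelson's space [2] are not reflexively representable, although their characters separate points. Glasner and Weiss [9] found a monothetic group which is reflexively but not unitarily representable. For metric embeddings, Sari [21] recently showed that $c_0$ embeds coarsely into a separable dual, whereas by Kalton [14] it embeds coarsely into no reflexive space.

Several of our tools are borrowed. Passing to a quotient by a discrete subgroup in order to destroy representations is a device of Banaszczyk [1]. Types and stability come from Krivine and Maurey [16], and uniformly separable sets of types were studied by Haydon and Maurey [11]. The equivariant use of the interpolation method of [4] for Asplund spaces is due to Megrelishvili [18]. Proposition 2.1 is a transfinite relative of the collapse of graph indiscernibles in model theory [22].

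## 1. Definitions.

Let $K$ be the unit ball of $V^*$ with the weak\* topology, let $F\in V^{**}$ and let $\delta>0$. Put $K_0(F,\delta)=K$. A point of $K_\alpha(F,\delta)$ belongs to $K_{\alpha+1}(F,\delta)$ if $F$ has oscillation at least $\delta$ on each of its relative neighborhoods in $K_\alpha(F,\delta)$. At limit ordinals we take intersections. These sets are closed and decreasing. The notation $\beta(V)\le\alpha$ means that $K_\alpha(F,\delta)=\emptyset$ for all $F$ and $\delta$.

Using the norm diameter in place of the oscillation of $F$ gives closed sets $K_\alpha(\delta)$. The Szlenk index satisfies $Sz(V)\le\alpha$ if $K_\alpha(\delta)=\emptyset$ for all $\delta>0$. It is countable when $V^*$ is separable [23].

Graphs are countable, undirected and without loops, and are identified with their vertex sets. We put $E(t,t')=1$ if $t$ and $t'$ are adjacent and $E(t,t')=0$ otherwise.

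A graph $H$ is *thin* if the closure of $\{E(t,\cdot):t\in H\}$ in $\{0,1\}^H$ is countable. It is *stable* if
$$\lim_i\lim_jE(t_i,t'_j)=\lim_j\lim_iE(t_i,t'_j)$$
whenever both sides exist.

We call $H$ *$m$-invisible to $V$* if the following holds. Given commuting operators $(U_t)_{t\in H}$ in $\mathrm{Iso}(V)$, and given $v\in V$, $v^*\in K$ and $\eta>0$, there are a clique $P$ and an independent set $Q$, each with $m$ vertices, such that
$$|v^*(U_Pv-U_Qv)|<\eta .$$
Here $U_P=\prod_{t\in P}U_t$.

Fix a countable ordinal $\xi$ and a free ultrafilter $\mathcal U$ on $\mathbb N=\{1,2,\dots\}$. For each countable $\alpha>0$ choose a nondecreasing sequence of ordinals $\alpha[n]<\alpha$ with $\sup_n(\alpha[n]+1)=\alpha$. If $s\subseteq\mathbb N$ is finite and $n>\max s$, we write $sn$ for $s\cup\{n\}$. We set $\max\emptyset=0$.

We define a tree $\mathcal T$ of finite sets, with ordinal labels $o(s)$. The root is $\emptyset$ and $o(\emptyset)=\omega^\xi$. If $o(s)>0$, the successors of $s$ are all the sets $sn$, and $o(sn)=o(s)[n]$. Nodes with label $0$ are terminal. Set
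$$\mathcal T^\circ=\{s\in\mathcal T:o(s)>0\},\qquad L=\{sn: s\in\mathcal T,\ o(s)=0,\ n>\max s\}.$$
Labels decrease along branches, so $\mathcal T$ has no infinite branch. Therefore

**(1.1)** every pointwise limit of members of $L$ is a finite set.

By recursion on $o(s)$ we define ultrafilters $p_s$ on $L$. For bounded $h$,
$$\lim_{t\to p_s}h(t)=\begin{cases}\lim_{n\to\mathcal U}h(sn)&\text{if }o(s)=0,\\ \lim_{n\to\mathcal U}\lim_{t\to p_{sn}}h(t)&\text{if }o(s)>0.\end{cases}$$
Induction on $o(s)$ gives

**(1.2)** for each $M$, $p_s$-almost every $t$ has the form $s\cup d$ with $d\ne\emptyset$ and $\min d>M$.

Finally, a map $\theta:\mathcal T\to K$ is *coherent* if $\theta(s)=w^*\text{-}\lim_{n\to\mathcal U}\theta(sn)$ for all $s\in\mathcal T^\circ$.

## 2. The Oscillation Index and the Parity Graph.

The *parity graph* has vertex set $L$. If $\max t<\max t'$, we join $t$ to $t'$ exactly when
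$$\#\bigl(t'\cap[1,\max t]\bigr)\ \text{ is odd}.$$
Vertices with the same maximum are not joined.

**Proposition 2.1.** *The parity graph is thin. If $\beta(V)\le\omega^\xi$, then it is $m$-invisible to $V$ for all $m\ge2$.*

The index enters through the following lemma.

**Lemma 2.2.** *There are ultrafilters $\mathcal W_0$ and $\mathcal W_1$ on $\mathcal T$, concentrated on the sets of even and of odd cardinality respectively, such that*
$$\lim_{s\to\mathcal W_0}F(\theta(s))=\lim_{s\to\mathcal W_1}F(\theta(s))$$
*whenever $\beta(V)\le\omega^\xi$, $F\in V^{**}$ and $\theta:\mathcal T\to K$ is coherent.*

*Proof.* For $N\subseteq\mathcal T^\circ$ define ordinals $r_N(s)$ recursively. If $s$ is terminal, $r_N(s)=0$. Otherwise $r_N(s)$ is the least $\alpha$ such that
$$r_N(sn)+\mathbf 1_N(s)\le\alpha\quad\text{for $\mathcal U$-almost every }n.$$
Induction on $o(s)$ shows that $r_{\mathcal T^\circ}(s)=o(s)$. It also shows that
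$$r_{N\cup M}(s)\le r_N(s)\oplus r_M(s),$$
where $\oplus$ is the natural sum. Indeed, for almost every $n$,
$$r_{N\cup M}(sn)+\mathbf 1_{N\cup M}(s)\le\bigl(r_N(sn)+\mathbf 1_N(s)\bigr)\oplus\bigl(r_M(sn)+\mathbf 1_M(s)\bigr)\le r_N(s)\oplus r_M(s).$$

Call $N$ *small* if $r_N(\emptyset)<\omega^\xi$. The ordinals below $\omega^\xi$ are closed under natural sums, so a finite union of small sets is small. Since $\mathcal T^\circ$ is not small, some ultrafilter $\mathcal W$ on $\mathcal T^\circ$ contains no small set.

Given $F$, $\theta$ and $\delta>0$, let
$$N=\Bigl\{s\in\mathcal T^\circ:\bigl|F(\theta(s))-\lim_{n\to\mathcal U}F(\theta(sn))\bigr|\ge\delta\Bigr\}.$$
Writing $K_\alpha$ for $K_\alpha(F,\delta)$, we claim that
$$\theta(s)\in K_{r_N(s)}\quad\text{for all }s\in\mathcal T.\tag{2.1}$$
This is trivial at terminal nodes. Assume it for the successors of $s$. It is enough to show that $\theta(s)\in K_{\gamma+1}$ for every $\gamma<r_N(s)$. For such $\gamma$ we have $r_N(sn)+\mathbf 1_N(s)>\gamma$ for almost every $n$.

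If $s\notin N$, almost every $\theta(sn)$ lies in the closed set $K_{\gamma+1}$, and hence so does $\theta(s)$. If $s\in N$, almost every $\theta(sn)$ lies in $K_\gamma$, and hence so does $\theta(s)$. By the definition of $N$, the oscillation of $F$ on each relative neighborhood of $\theta(s)$ in $K_\gamma$ is then at least $\delta$. So again $\theta(s)\in K_{\gamma+1}$, and (2.1) is proved.

As $K_{\omega^\xi}=\emptyset$, (2.1) implies that $N$ is small. Since $\delta$ was arbitrary,
$$\lim_{s\to\mathcal W}F(\theta(s))=\lim_{s\to\mathcal W}\lim_{n\to\mathcal U}F(\theta(sn)).$$
The right side is the limit of $F\circ\theta$ along an ultrafilter $\mathcal W'$ on $\mathcal T$ which depends only on $\mathcal W$ and $\mathcal U$. The ultrafilters $\mathcal W$ and $\mathcal W'$ concentrate on opposite parities, and we name them accordingly. ∎

*Proof of Proposition 2.1.* Let $(t_j)$ be a sequence of distinct vertices. By (1.1) some subsequence converges pointwise to a finite set $c$. Along it $\max t_j\to\infty$, so for fixed $t$ the number $E(t_j,t)$ is eventually the parity of $\#(c\cap[1,\max t])$. There are countably many choices of $c$, so the graph is thin.

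Now let $(U_t)$, $v$ and $v^*$ be given. For $s_1,\dots,s_m\in\mathcal T$ put
$$\Psi(s_1,\dots,s_m)=\lim_{t_1\to p_{s_1}}\cdots\lim_{t_m\to p_{s_m}}v^*(U_{t_1}\cdots U_{t_m}v).$$
By (1.2) we may restrict this limit to tuples $t_i=s_i\cup d_i$, where $d_1<\dots<d_m$ are successive nonempty sets lying beyond all of $s_1,\dots,s_m$. For such a tuple and $j<i$ we have
$$\max t_j<\max t_i\quad\text{and}\quad t_i\cap[1,\max t_j]=s_i.$$
Thus the $t_i$ are distinct. They form an independent set if every $\#s_i$ is even, and a clique if every $\#s_i$ is odd.

For $\varepsilon\in\{0,1\}^m$ we now take limits in the opposite order:
$$c(\varepsilon)=\lim_{s_m\to\mathcal W_{\varepsilon_m}}\cdots\lim_{s_1\to\mathcal W_{\varepsilon_1}}\Psi(s_1,\dots,s_m).$$
Then $c(0,\dots,0)$ is a limit of numbers $v^*(U_Qv)$ with $Q$ an independent $m$-set, and $c(1,\dots,1)$ is a limit of numbers $v^*(U_Pv)$ with $P$ an $m$-clique. It remains to show that $c(\varepsilon)$ does not depend on any coordinate $\varepsilon_i$.

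Fix $i$ and $s_{i+1},\dots,s_m$. Taking weak\* limits in $V^*$, define
$$\theta(s)=\lim_{t_i\to p_s}\ \lim_{t_{i+1}\to p_{s_{i+1}}}\cdots\lim_{t_m\to p_{s_m}}(U_{t_i}\cdots U_{t_m})^*v^*.$$
This map is coherent by the definition of $p_s$. Taking weak\* limits in $V^{**}$, define
$$F=\lim_{s_{i-1}\to\mathcal W_{\varepsilon_{i-1}}}\cdots\lim_{s_1\to\mathcal W_{\varepsilon_1}}\ \lim_{t_1\to p_{s_1}}\cdots\lim_{t_{i-1}\to p_{s_{i-1}}}U_{t_1}\cdots U_{t_{i-1}}v,$$
with $F=v$ if $i=1$. For every $s_i$ we then have
$$\lim_{s_{i-1}\to\mathcal W_{\varepsilon_{i-1}}}\cdots\lim_{s_1\to\mathcal W_{\varepsilon_1}}\Psi(s_1,\dots,s_m)=F(\theta(s_i)).$$
By Lemma 2.2 the limit of this expression in $s_i$ is the same along $\mathcal W_0$ as along $\mathcal W_1$. Taking the remaining limits in $s_{i+1},\dots,s_m$ completes the proof. ∎

## 3. From Graphs to Groups.

**Proposition 3.1.** *To each sequence of graphs $(H_k)_{k\ge1}$ one can associate an infinite monothetic Polish group $G$ and a separable Banach space $X$, with $G$ isomorphic to a closed subgroup of $\mathrm{Iso}(X)$, so that the following hold.*

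a) *If $H_k$ is $9k^2$-invisible to $V$ for every $k$, then every representation of $G$ on $V$ is trivial.*

b) *If every $H_k$ is thin, then $X^*$ is separable.*

c) *If every $H_k$ is stable, then $X$ is reflexive.*

We first construct $G$. Regard each $H_k$ as an induced subgraph of the Rado graph $R$. Recall that $R$ contains every countable graph, and that each isomorphism between finite induced subgraphs of $R$ extends to an automorphism of $R$.

In the free abelian group with basis $\{e_k\}\cup\{x_{k,t}:t\in R\}$, call the following elements *generators of level $k$*:
$$\sum_{t\in Q}x_{k,t}\quad(Q\subseteq R\text{ independent},\ \#Q=9k^2),$$
$$e_k+\sum_{t\in P}x_{k,t}\quad(P\subseteq R\text{ a clique},\ \#P=9k^2).$$
Let $\|u\|_k$ be $1/k$ times the least number of terms needed to write $u$ as a signed sum of generators. If there is no such expression, put $\|u\|_k=\infty$.

Let $B_k$ be the subgroup spanned by $e_k$ and $\{x_{k,t}:t\in H_k\}$, and let $\Gamma_k=\{u\in B_k:\|u\|_k<\infty\}$. Automorphisms of $R$ permute the generators. Hence

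**(3.1)** $\|u\|_k$ is unchanged when the vertices occurring in $u$ are relabeled by an isomorphism of finite induced subgraphs.

On the algebraic direct sum $\Gamma=\bigoplus_k\Gamma_k$ put $\|\gamma\|=\sum_k\|\gamma_k\|_k$.

**Lemma 3.2.** *If $a$ is a nonzero integer, then $\|ae_k\|_k\ge6$.*

*Proof.* We may assume $a>0$. Put $m=9k^2$. Suppose that $ae_k$ is a sum of $r$ generators, with vertex sets $P_i$, minus a sum of $r'$ generators, with vertex sets $Q_j$. Then $\sum_i\mathbf 1_{P_i}=\sum_j\mathbf 1_{Q_j}$. So $r=r'$, and there is a bijection of $\{(i,t):t\in P_i\}$ onto $\{(j,t):t\in Q_j\}$ which preserves $t$.

There are $a$ more cliques among the $P_i$ than among the $Q_j$. Hence at least $ma$ pairs $(i,t)$ with $P_i$ a clique are sent to pairs $(j,t)$ with $Q_j$ independent. A clique and an independent set have at most one common vertex, so each $(i,j)$ accounts for at most one of these pairs. Thus $r^2\ge ma\ge9k^2$, and the total number of terms is $2r\ge6k$. ∎

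List the elements $x_{k,t}$ with $k\ge1$ and $t\in H_k$ as $z_1,z_2,\dots$, and let $k(j)$ be the level of $z_j$. Choose integers
$$N_j>4\sum_{i<j}k(i)N_i+4\sum_{i\le j}k(i).$$
Define a homomorphism $\varphi:\bigoplus_kB_k\to\mathbb Z$ by
$$\varphi(z_j)=N_j,\qquad\varphi(e_k)=1\ \text{ for all }k.$$

**Lemma 3.3.** *If $\gamma\in\Gamma$ and $0<\|\gamma\|\le4$, then $\varphi(\gamma)\ne0$.*

*Proof.* All coefficients of $\gamma_k$ have absolute value at most $4k$. By Lemma 3.2 each nonzero $\gamma_k$ involves some $z_i$. Let $z_j$ be the last one which occurs in $\gamma$. Then every $k$ with $\gamma_k\neq0$ is among $k(1),\dots,k(j)$, and so
$$|\varphi(\gamma)|\ge N_j-4\sum_{i<j}k(i)N_i-4\sum_{i\le j}k(i)>0.\qquad∎$$

For $n\in\mathbb Z$ set
$$\rho(n)=\min\bigl(1,\ \inf\{\|\gamma\|:\gamma\in\Gamma,\ \varphi(\gamma)=n\}\bigr).$$
This function is symmetric and subadditive. Lemma 3.3 gives
$$\rho(\varphi(\gamma))=\min(1,\|\gamma\|)\quad\text{whenever }\|\gamma\|\le3.\tag{3.2}$$
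In particular $\rho(n)>0$ for $n\ne0$. Let $G$ be the completion of $\mathbb Z$ in the metric $\rho(n-n')$. It is an infinite monothetic Polish group.

*Proof of Proposition 3.1(a).* Let $\pi$ be a representation of $G$ on $V$ and put $S=\pi(1)$. Fix $v\in V$, $v^*\in K$ and $\eta>0$. By continuity there is a $k$ such that $\|S^nv-v\|<\eta$ whenever $\rho(n)\le1/k$.

Let $U_t=S^{\varphi(x_{k,t})}$ for $t\in H_k$. Generators of level $k$ have norm $1/k$, and $\varphi(e_k)=1$. So for all independent sets $Q$ and cliques $P$ of size $9k^2$ in $H_k$,
$$\|U_Qv-v\|<\eta\quad\text{and}\quad\|U_Pv-S^{-1}v\|=\|SU_Pv-v\|<\eta.$$
Invisibility now gives $|v^*(v-S^{-1}v)|<3\eta$. Hence $S$ is the identity, and $\pi$ is trivial because $\mathbb Z$ is dense in $G$. ∎

For the other assertions we use types. A *type* on $\Gamma$ is a function $\tau(\gamma)=\lim_j\|\gamma+\gamma^j\|$, where $(\gamma^j)$ is a bounded sequence for which all these limits exist. Types on $\Gamma_k$ are defined in the same way. The groups are countable, so every bounded sequence has a subsequence which defines a type.

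**Lemma 3.4.**

a) *If every $H_k$ is thin, the set of types on $\Gamma$ is separable in the uniform metric.*

b) *If every $H_k$ is stable, then*
$$\lim_i\lim_j\|\lambda^i+\gamma^j\|=\lim_j\lim_i\|\lambda^i+\gamma^j\|$$
*for all bounded sequences in $\Gamma$ for which both sides exist.*

*Proof.* We begin with a single level $k$. Each bounded sequence in $\Gamma_k$ has a subsequence of the form
$$u^j=ae_k+\sum_{l=1}^qa_lx_{k,t(j,l)}.\tag{3.3}$$
Here $t(j,1),\dots,t(j,q)$ are distinct vertices of $H_k$. Their pattern of adjacency, and the integers $a,q,a_l$, do not depend on $j$.

Suppose $H_k$ is thin. After a further extraction, for each $l$ either $t(j,l)$ is constant in $j$, or these vertices are distinct and $E(t(j,l),\cdot)$ converges pointwise on $H_k$. Record the constant vertex or the limit function for each $l$, along with the integers and the pattern in (3.3). There are only countably many possible records.

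Let $(u^j)$ and $(\tilde u^j)$ have the same record, and let $u\in\Gamma_k$. For large $j$, the map which fixes the vertices of $u$ and sends $t(j,l)$ to $\tilde t(j,l)$ is a well-defined isomorphism of induced subgraphs. By (3.1), $\|u+u^j\|_k=\|u+\tilde u^j\|_k$. Thus $\Gamma_k$ has only countably many types.

Suppose instead that $H_k$ is stable, and take two sequences $(u^i)$ and $(\tilde u^j)$ of the form (3.3). By Ramsey's theorem we may assume that the pattern of equalities and adjacencies between the vertices of $u^i$ and those of $\tilde u^j$ is constant for $i<j$, and also constant for $i>j$. Both equality and adjacency satisfy the double limit condition, so the two patterns agree. By (3.1), $\|u^i+\tilde u^j\|_k$ is constant for $i\ne j$. So the conclusion of b) holds in $\Gamma_k$.

We pass to the sum. Let $(\gamma^j)$ define a type $\tau$ on $\Gamma$. We may assume that $(\gamma^j_k)_j$ defines a type $\tau_k$ for each $k$. Put
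$$\Delta_k(u)=\tau_k(u)-\tau_k(0)-\|u\|_k.$$
Since each $\gamma\in\Gamma$ has only finitely many nonzero coordinates,
$$\tau(\gamma)=\tau(0)+\|\gamma\|+\sum_k\Delta_k(\gamma_k).\tag{3.4}$$
Moreover $|\Delta_k|\le2\tau_k(0)$ and $\sum_k\tau_k(0)\le\tau(0)$. The series therefore converges uniformly on $\Gamma$.

In case a), truncate the series and replace $\tau(0)$ by a rational number. This gives a countable family of functions which approximates every type uniformly.

In case b), pass to subsequences so that all the following limits exist. Let $\sigma$ and $\sigma_k$ be the types defined by $(\lambda^i)$ and its coordinates. By (3.4) and uniform convergence,
$$\lim_i\lim_j\|\lambda^i+\gamma^j\|=\sigma(0)+\tau(0)+\sum_k\Bigl(\lim_i\lim_j\|\lambda_k^i+\gamma_k^j\|_k-\sigma_k(0)-\tau_k(0)\Bigr).$$
The same formula holds with the order of the limits reversed, and the two series agree term by term. ∎

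Let $f=1-\rho\in\ell_\infty(\mathbb Z)$, and let $\Omega$ be the pointwise closure of the set of translates of $f$.

**Lemma 3.5.** *If every $H_k$ is thin, $\Omega$ is norm separable. If every $H_k$ is stable, $\Omega$ is weakly compact.*

*Proof.* For the first statement it suffices to consider $\{h\in\Omega:h(0)>0\}$, since countably many translates of this set cover $\Omega\setminus\{0\}$. Such an $h$ is a pointwise limit of functions $f(\cdot+\varphi(\gamma^j))$ with $\|\gamma^j\|<1$. We may assume that $(\gamma^j)$ defines a type $\tau$.

If $f(n+\varphi(\gamma^j))>0$ for some $j$, then $n=\varphi(\gamma)$ for some $\gamma$ with $\|\gamma\|<2$. So $h$ vanishes at all other integers. For $\|\gamma\|<2$, (3.2) yields
$$h(\varphi(\gamma))=(1-\tau(\gamma))^+.$$
Thus $h$ is a $1$-Lipschitz function of $\tau$ in the uniform metrics, and Lemma 3.4(a) applies.

For the second statement, by Grothendieck's criterion [10] it suffices to show that the two iterated limits of $f(l_i+n_j)$ agree whenever they exist. We may assume by symmetry that $\lim_i\lim_jf(l_i+n_j)>0$. Discarding finitely many terms, we may assume that $\lim_jf(l_i+n_j)>0$ for all $i$.

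Replace $l_i$ by $l_i-l_1$ and $n_j$ by $n_j+l_1$. Then $n_j=\varphi(\gamma^j)$ with $\|\gamma^j\|<1$ for large $j$. It follows that $l_i=\varphi(\lambda^i)$ with $\|\lambda^i\|<2$ for all $i$. By (3.2),
$$f(l_i+n_j)=(1-\|\lambda^i+\gamma^j\|)^+,$$
and Lemma 3.4(b) applies. ∎

*Completion of the proof of Proposition 3.1.* Let $C$ be the pointwise closed convex hull of $\Omega\cup-\Omega$. It is translation invariant, and its members are $1$-Lipschitz for $\rho$. For $i\ge1$ let $|\cdot|_i$ be the gauge of the pointwise compact set
$$D_i=2^iC+2^{-i}Ba(\ell_\infty(\mathbb Z)).$$
As in [4], let $Y$ be the Banach space with unit ball
$$D=\Bigl\{y\in\ell_\infty(\mathbb Z):\sum_i|y|_i^2\le1\Bigr\}.$$
The set $D$ is absolutely convex, translation invariant and pointwise compact. Also $C\subseteq D\subseteq D_i$ for all $i$.

Give $c_{00}(\mathbb Z)$ the seminorm $\|a\|_X=\sup_{y\in D}|\sum_na(n)y(n)|$, and let $X$ be the completion of its quotient by the null space. By the bipolar theorem, $X^*=Y$.

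The shift $T\delta_l=\delta_{l+1}$ of the unit vectors defines an element of $\mathrm{Iso}(X)$. Testing against a translate of $f$, and using $D\subseteq D_i$, we obtain
$$\rho(n)\le\|T^n\delta_l-\delta_l\|_X\le\inf_i\bigl(2^i\rho(n)+2^{1-i}\bigr).\tag{3.5}$$
The right side tends to $0$ with $\rho(n)$. So if $(n_j)$ is $\rho$-Cauchy, then $T^{n_j}$ and $T^{-n_j}$ converge strongly to mutually inverse isometries. Hence $n\mapsto T^n$ extends to a representation of $G$ which still satisfies (3.5). The left inequality shows that it is a topological embedding and, as $G$ is complete, that its range is closed.

Suppose every $H_k$ is thin. By Lemma 3.5 the closed linear span $Y_0$ of $\Omega$ in $\ell_\infty(\mathbb Z)$ is separable. Each point of $C$ is the barycenter of a probability measure on the compact metrizable set $\Omega\cup-\Omega$. Closed norm balls are pointwise closed, so the inclusion of this set into $Y_0$ is Borel, and hence Bochner integrable. It follows that $C\subseteq Y_0$, and therefore $D\subseteq\bigcap_iD_i\subseteq Y_0$. Thus $Y$ embeds isometrically into the $\ell_2$-sum of the separable spaces $(Y_0,|\cdot|_i)$. This proves b).

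Suppose every $H_k$ is stable. Then $C$ is weakly compact, by Lemma 3.5 and Krein's theorem. By [4, Lemma 1], the interpolation space of a weakly compact set is reflexive. So $Y$, and with it $X$, is reflexive. This proves c). ∎

*Remark 3.6.* The function $1-\rho$ is a matrix coefficient of the representation on $X$. The representation is therefore an embedding for the weak operator topology as well.

## 4. Theorem B.

*Proof of Theorem B.* Apply Proposition 3.1 with every $H_k$ equal to the parity graph. By Proposition 2.1 this graph is thin, which gives a). It is also $9k^2$-invisible, for all $k$, to every $V$ with $\beta(V)\le\omega^\xi$, which gives b). ∎

**Corollary 4.1.** *Let $G$ be the group obtained for $\xi=1$.*

a) *Every continuous weakly almost periodic function on $G$ is constant.*

b) *If $G$ has a nontrivial representation on $V$, then $V$ is not reflexive and has a spreading model equivalent to the unit vector basis of $\ell_1$.*

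*Proof.* Every continuous weakly almost periodic function on a topological group is a matrix coefficient of a representation on a reflexive space [18]. This gives a).

For b), pass to the closed span of a nontrivial orbit, so that $V$ is separable. Theorem B shows that $\beta(V)\le\omega$ fails, and in particular $V$ is not reflexive. Suppose $V$ has no $\ell_1$ spreading model. Then $V$ does not contain $\ell_1$, so every $F\in V^{**}$ is Baire-1 on $K$ [20]. By [12, Proposition 2.3 and Corollary 3.10(a)], a Baire-1 element of $V^{**}$ with index greater than $\omega$ produces an $\ell_1$ spreading model in $V$. Hence $\beta(V)\le\omega$, a contradiction. ∎

*Remark 4.2.* The shift on $\Omega$ is a nontrivial transitive compact metric system. It lies in the dual ball of the Asplund space $X$, so its enveloping semigroup is metrizable (see [8]). Yet it has no nontrivial weakly almost periodic factor. Indeed, if $h\in C(\Omega)$ is weakly almost periodic, then $n\mapsto h(f(\cdot+n))$ is weakly almost periodic and $\rho$-uniformly continuous. It extends to a weakly almost periodic function on $G$, and so is constant.

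## 5. Theorem C.

For $m\ge2$ we define a graph $J_m$. Its vertices are the tuples
$$(t;\sigma_1,\dots,\sigma_q),\qquad0\le q<m,\quad t\in L,\quad\sigma_l\in\mathcal T.$$
We call $q$ the *depth* of the vertex. Vertices of equal depth are not joined. If $q<q'$, then $(t;\sigma_1,\dots,\sigma_q)$ is joined to $(t';\sigma'_1,\dots,\sigma'_{q'})$ exactly when $\sigma'_{q+1}$ is an initial segment of $t$.

**Proposition 5.1.** *$J_m$ is stable, and it is $m$-invisible to every $V$ with $Sz(V)\le\omega^\xi$.*

*Proof.* In checking stability we may assume that each of the two sequences has constant depth. It is then enough to treat the relation "$\sigma_j$ is an initial segment of $t_i$". By (1.1) we may assume that $(t_i)$ converges pointwise to a finite set $c$. We may also assume that the $\sigma_j$ are all equal or all distinct. In the first case the iterated limits clearly agree. In the second both are $0$, since $c$ and each $t_i$ have only finitely many initial segments.

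Let $Sz(V)\le\omega^\xi$ and $\eta>0$. We first note:

**(5.1)** for each coherent $\theta$ there are $s\in\mathcal T^\circ$ and $n>\max s$ with $\|\theta(sn)-\theta(s)\|<\eta$.

Otherwise the induction used for (2.1) would give $\theta(s)\in K_{o(s)}(\eta)$ for all $s$. At the root this contradicts $K_{\omega^\xi}(\eta)=\emptyset$.

Let commuting isometries $(U_a)_{a\in J_m}$ and $v^*\in K$ be given, and put $w_0=w_0'=v^*$. Suppose that $i\le m$ and that $\sigma_1,\dots,\sigma_{i-1}$ and $w_{i-1},w'_{i-1}\in K$ have been chosen. Write $a_i(t)=(t;\sigma_1,\dots,\sigma_{i-1})$, and define linear contractions on $V^*$ by
$$A_{i,s}w=w^*\text{-}\lim_{t\to p_s}U^*_{a_i(t)}w\qquad(s\in\mathcal T).$$
The map $s\mapsto A_{i,s}w_{i-1}$ is coherent. By (5.1) there are $s_i\in\mathcal T^\circ$ and a successor $\sigma_i$ of $s_i$ with
$$\|A_{i,\sigma_i}w_{i-1}-A_{i,s_i}w_{i-1}\|<\eta.$$
Set $w_i=A_{i,\sigma_i}w_{i-1}$ and $w'_i=A_{i,s_i}w'_{i-1}$. After $m$ steps we have $\|w_m-w_m'\|<m\eta$.

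Adjoint operators are weak\* continuous, so
$$w_m=w^*\text{-}\lim_{t_m\to p_{\sigma_m}}\cdots\lim_{t_1\to p_{\sigma_1}}U^*_{a_m(t_m)}\cdots U^*_{a_1(t_1)}v^*.$$
The same formula, with $p_{s_i}$ in place of $p_{\sigma_i}$, gives $w'_m$.

For $i<j$, the vertices $a_i(t_i)$ and $a_j(t_j)$ are adjacent exactly when $\sigma_i$ is an initial segment of $t_i$. By (1.2) this holds for $p_{\sigma_i}$-almost every $t_i$ and fails for $p_{s_i}$-almost every $t_i$. Hence, for each $v\in V$, $w_m(v)$ is a limit of values $v^*(U_Pv)$ on $m$-cliques, while $w'_m(v)$ is a limit of values $v^*(U_Qv)$ on independent $m$-sets. As $\eta$ was arbitrary, $J_m$ is $m$-invisible to $V$. ∎

*Proof of Theorem C.* Apply Propositions 3.1 and 5.1 with $H_k=J_{9k^2}$. ∎

**Corollary 5.2.** *Let $U$ be an Asplund representable Polish group. There is an infinite, reflexively representable, monothetic Polish group which has no nontrivial continuous homomorphism into $U$.*

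*Proof.* Let $U\subseteq\mathrm{Iso}(V)$ with $V$ Asplund. The open sets $\{g\in U:gv\ne v\}$, $v\in V$, cover $U\setminus\{1\}$, and countably many of them suffice. The orbits of the corresponding vectors span a separable closed invariant subspace $V_0$ on which $U$ acts faithfully. Since $V_0^*$ is separable, $Sz(V_0)\le\omega^\xi$ for some countable $\xi$. The group given by Theorem C for this $\xi$ has the required property. ∎

## 6. Problems.

The spaces of large index in [12, Proposition 2.8] are quasi-reflexive. Our proof gives only a separable dual.

*Problem 6.1.* Can the space $X$ in Theorem B be quasi-reflexive?

We have not estimated the index of $X$ from above.

*Problem 6.2.* Can $X$ in Theorem B be chosen with $\beta(X)\le\omega^{\xi+1}$?

Finally, [12] studies subclasses of the functions of index at most $\omega$, which Lemma 2.2 does not distinguish.

*Problem 6.3.* Let $V$ be separable, and suppose that every element of $V^{**}$ is a difference of bounded semicontinuous functions on $K$. Is $\mathrm{Iso}(V)$ reflexively representable?
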